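# Collapsing cardinals with no intermediate models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a measurable cardinal, Levine built a model with a $|\aleph_2^V|=\aleph_1$-minimal extension that preserves $\aleph_3^V$. We show that every model of $2^{\aleph_0}\le\aleph_2$, in particular $L$, has a proper forcing extension that collapses $\aleph_2$, preserves all other cardinals, and has no intermediate models at all. More generally, we prove in ZFC that if $\kappa^{<\kappa}=\kappa$ and $\mu^\kappa=\mu$, then some ${<}\kappa$-closed forcing collapses exactly the cardinals in $(\kappa^+,\mu]$ and has no intermediate models. For proper forcing and $\mu\ge\aleph_2$, the hypothesis $\mu^{\aleph_0}=\mu$ is necessary.

## 1. Introduction

Let $V\subseteq W$ be transitive models of ZFC with the same ordinals. Following Bukovský and Copláková-Hartová [3], call $W$ a *$|\mu|=\nu$-minimal* extension if $\mu$ has cardinality $\nu$ in $W$ but in no model $U$ of ZFC with $V\subseteq U\subsetneq W$. Such an extension may have many intermediate models.

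Call $W$ *minimal* if $W\neq V$ and $V[A]=W$ for every set of ordinals $A\in W\setminus V$. A minimal extension has no intermediate models, so it is $|\mu|=\nu$-minimal whenever it collapses $\mu$ to $\nu$.

### Previous results

Prikry's tree forcing collapses $\aleph_1$ minimally in the first sense (see [1, 7]). Namba forcing is $|\aleph_2^V|=\aleph_1$-minimal, as shown under CH in [3] and in ZFC in [8], but it collapses $\aleph_3$. Bukovský and Copláková-Hartová asked whether a $|\aleph_2^V|=\aleph_1$-minimal extension can preserve $\aleph_3^V$.

**Theorem** (Levine [8]). *If a measurable cardinal is consistent, then some model $V$ has a $|\aleph_2^V|=\aleph_1$-minimal extension that is not a $|\aleph_3^V|=\aleph_1$-extension.*

Levine's ground model carries a Laver ideal on $\omega_2$. He asks whether the measurable cardinal is necessary [8, Question 1].

Another relevant result is not discussed in [8]. Sacks forcing is proper and minimal [9], and it consistently collapses cardinals [5]. Simon [12] proved that it collapses $2^{\aleph_0}$ to $\mathfrak b$. So if $\mathfrak b=\aleph_1$ and $2^{\aleph_0}=\aleph_2$, Sacks forcing is a minimal collapse of $\aleph_2$ that preserves $\aleph_3$. This already removes the large cardinal from the bare consistency statement, and we count it as known. However, Sacks forcing collapses nothing under CH, and it never collapses a cardinal above the continuum. It therefore gives nothing over $L$ or over Levine's ground model.

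### New results

**Theorem A** (ZFC). *Let $\kappa$ and $\mu$ be infinite cardinals with $\kappa^{<\kappa}=\kappa$ and $\mu^\kappa=\mu$. There is a ${<}\kappa$-closed forcing $\mathbb P$ of size at most $\mu$, proper if $\kappa=\omega$, such that for every generic $G\subseteq\mathbb P$:*

1. *$V[G]=V[x]$ for some $x\colon\kappa\to2$.*
2. *All cardinals $\le\kappa^+$ and all cardinals $>\mu$ are preserved, and $|\mu|=\kappa^+$ in $V[G]$.*
3. *$V[G]$ is a minimal extension of $V$.*
4. *(Sacks property.) For each $f\colon\kappa\to\mathrm{Ord}$ in $V[G]$ there is $\langle F_j:j<\kappa\rangle\in V$ with $f(j)\in F_j$ and $|F_j|\le 2^{|j+1|}$ for all $j$.*

If $2^{\aleph_0}\le\aleph_2$, then $\aleph_2^{\aleph_0}=\aleph_2$. Under GCH, the hypotheses of Theorem A say that $\kappa$ is regular and $\operatorname{cf}\mu>\kappa$. This gives:

**Corollary B.**

1. *If $2^{\aleph_0}\le\aleph_2$, there is a minimal proper forcing extension, generated by a real, in which $\aleph_2$ is the only cardinal collapsed.*
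2. *Assume GCH. If $\kappa$ is regular and $\operatorname{cf}\mu>\kappa$, there is a minimal extension collapsing exactly the cardinals in $(\kappa^+,\mu]$. In particular, for $2\le n<\omega$, there is a minimal extension collapsing $\aleph_n$ and no other cardinal.*

This strengthens Levine's theorem in three ways. It needs no large cardinal and no specially prepared ground model. It excludes all intermediate models, and not only the collapsing ones. And it collapses arbitrarily large cardinals, to the successor of any $\kappa=\kappa^{<\kappa}$.

For proper forcing we get an exact characterization.

**Theorem C** (ZFC). *For a cardinal $\mu\ge\aleph_2$, the following are equivalent.*

- (a) *$\mu^{\aleph_0}=\mu$.*
- (b) *Some proper forcing collapses $\mu$ to $\aleph_1$ and preserves $\mu^+$.*
- (c) *Some proper forcing does so and yields a minimal extension.*

Levine's forcing adds no reals, while ours adds one when $\kappa=\omega$. Proposition 13 shows that, over his ground model or under GCH, this is unavoidable if there are to be no intermediate models.

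### Method

A condition is a perfect tree together with a continuous assignment, to each branch, of an initial segment of a collapsing function. We arrange that the generic branch $x$ codes the whole collapsing function. A fixed decoder reads $\kappa^+$ many messages from $x$, each relative to a "current tree". The main difficulty is to tell the decoder the current tree after a fusion. We do this by making each fusion write a description of its own tree along a fixed ladder.

The perfect trees are Kanamori's [6], and the last step of the minimality proof is Sacks's [9]. The idea of a real that codes its own generic filter comes from Jensen's coding [2]. Friedman [4] combined that coding with perfect trees to get minimality over the model being coded. Here we need minimality over a model in which the coded collapse does not yet exist. Meeting dense sets between the points of a ladder (Lemma 6) is a device from Shelah's work on uniformization [10].

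Throughout Sections 2–6, $\kappa$ and $\mu$ are as in Theorem A and $\lambda=\kappa^+$. Note that $\kappa$ is regular and $\mu\ge\lambda$. When $\kappa=\omega$, all cases concerning limit ordinals of cofinality $<\kappa$ are vacuous.

## 2. Perfect trees

A *node* is an element $t$ of ${}^{<\kappa}2$, and $|t|$ is its length. Let $S$ be any set of nodes.

- A node $t$ *splits in* $S$ if $t^\frown0$ and $t^\frown1$ are in $S$.
- The *rank* of $t$ in $S$ is the order type of $\{\beta<|t| : t\restriction\beta\text{ splits in }S\}$.
- $S|t$ is the set of members of $S$ comparable with $t$.
- $[S]$ is the set of *branches* of $S$, that is, of those $x\in{}^\kappa2$ whose proper initial segments all lie in $S$. The symbol $[S]$ is always evaluated in $V$.

A nonempty set $T$ of nodes is a *perfect tree* if:

- it is closed under initial segments and under increasing unions of length $<\kappa$;
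- each node of $T$ has an extension that splits in $T$;
- the union of an increasing sequence of splitting nodes, of limit length $<\kappa$, splits in $T$.

Every node $t$ of a perfect tree $T$ lies on a branch, and $T|t$ is perfect. The splitting levels along any branch form a closed unbounded subset of $\kappa$. The least splitting node of $T$ is its *stem*. We use two standard facts (cf. [6]).

**(T1)** *The intersection of a decreasing sequence of perfect trees of limit length $<\kappa$ is perfect.*

Indeed, each node of the intersection has an immediate successor in it, and so lies on a branch of it. Along that branch, intersect the clubs of splitting levels. The closure requirements are inherited.

**(T2)** *Let $\langle u_s:s\in{}^{<\kappa}2\rangle$ be nodes such that $u_s{}^\frown i\subseteq u_{s^\frown i}$, and $u_s=\bigcup_{j<|s|}u_{s\restriction j}$ when $|s|$ is a limit. Then $T=\{t:\exists s\ t\subseteq u_s\}$ is perfect. Its branches are exactly the sequences $\bigcup_{j<\kappa}u_{b\restriction j}$ for $b\in{}^\kappa2$.*

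Indeed, the splitting nodes of $T$ are exactly the $u_s$. Suppose $y$ has limit length $\le\kappa$ and all its proper initial segments are in $T$. The $s$ with $u_s\subseteq y$ form a chain, and either this chain has length $\kappa$ or $y$ is an initial segment of some $u_s$. This gives both the closure of $T$ and the description of its branches.

For $x\in{}^\kappa2$, write $S\subseteq_xS'$ if there is $t\subset x$ such that every member of $S$ extending $t$ lies in $S'$. Write $S=_xS'$ if $S\subseteq_xS'$ and $S'\subseteq_xS$. The relation $\subseteq_x$ is transitive. Since $\kappa$ is regular,

$$\text{if }\nu<\kappa\text{ and }S\subseteq_xS_i\text{ for all }i<\nu,\text{ then }S\subseteq_x\bigcap_{i<\nu}S_i.\tag{1}$$

A function on $[T]$ is *locally constant* if every $x\in[T]$ has an initial segment $t$ such that the function is constant on $[T|t]$. Given $x$, a single $t$ works for any family of fewer than $\kappa$ locally constant functions.

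## 3. The decoder

Let $\star$ be a hereditarily finite set that is not a node, and put $\Lambda={}^{<\kappa}2\cup\{\star\}$. A *message* is a subset of $\Lambda$. Fix the following objects in $V$:

- a partition $\langle I_a:a\in\Lambda\rangle$ of $\kappa$ into unbounded sets;
- for each limit $\delta<\lambda$, a cofinal set $C_\delta\subseteq\delta$ of order type $\operatorname{cf}\delta$;
- a surjection $\xi\mapsto(\xi^0,\xi^1)$ from $\lambda$ onto $\lambda\times\lambda$ with $\xi^0,\xi^1\le\xi$, such as the inverse of Gödel pairing;
- an increasing sequence $\langle E_j:j<\kappa\rangle$ of sets of size $<\kappa$ with union ${}^{<\kappa}2$.

For $z\in{}^\kappa2$, let
$$\operatorname{msg}(z)=\{a\in\Lambda : z(j)=1\text{ for all sufficiently large }j\in I_a\}.$$

Let $S$ be a set of nodes and let $x,z\in{}^\kappa2$. Define $\operatorname{read}(S,x)\in{}^\kappa2$ as follows. If some $x\restriction\beta$ splits in $S$ and has rank $2\cdot j+1$ in $S$, then $\beta$ is unique, and we set $\operatorname{read}(S,x)(j)=x(\beta)$. Otherwise we set $\operatorname{read}(S,x)(j)=0$.

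Let $S*z$ be the set of $t\in S$ such that $t(\beta)=z(j)$ whenever $\beta<|t|$ and $t\restriction\beta$ splits in $S$ with rank $2\cdot j+1$.

**Definition.** For $x\in{}^\kappa2$, define sets of nodes $S_\xi(x)$ and messages $M_\xi(x)$ by recursion on $\xi<\lambda$.

- $S_0(x)={}^{<\kappa}2$.
- With $z=\operatorname{read}(S_\xi(x),x)$, put $M_\xi(x)=\operatorname{msg}(z)$ and $S_{\xi+1}(x)=S_\xi(x)*z$.
- If $\delta$ is a limit and $\operatorname{otp}C_\delta<\kappa$, put $S_\delta(x)=\bigcap_{\gamma\in C_\delta}S_\gamma(x)$.
- If $\delta$ is a limit and $\operatorname{otp}C_\delta=\kappa$, put
$$S_\delta(x)=\{t\in{}^{<\kappa}2 : t\in M_\gamma(x)\text{ for all sufficiently large }\gamma\in C_\delta\}.$$

The same definition applies to $x$ in a ${<}\kappa$-closed extension. Up to stage $\xi$, the recursion is absolute for transitive models of ZFC without Power Set that contain $x$, $\xi$, ${}^{<\kappa}2$, $\langle I_a:a\in\Lambda\rangle$ and $\langle C_\delta:\delta\le\xi\rangle$.

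**Lemma 1** (writing a message). *Let $T$ be perfect, let $t\in T$, and suppose that $S$ and $T$ contain the same nodes extending $t$. Let $M$ be a message. Then there are $z\in{}^\kappa2$ and a perfect $T'\subseteq T|t$ such that:*

- *$\operatorname{msg}(z)=M$;*
- *$T'$ and $S*z$ contain the same nodes extending $t$;*
- *$\operatorname{read}(S,x)=z$ for all $x\in[T']$.*

*Proof.* The requirement $t\in S*z$ prescribes $z(j)$ for a bounded set of $j$. Obey these prescriptions. For every other $j$, let $z(j)=1$ if and only if $j\in\bigcup_{a\in M}I_a$. Then $\operatorname{msg}(z)=M$.

Let $T'$ consist of the initial segments of $t$ and the members of $S*z$ extending $t$. It is closed under initial segments and under increasing unions of length $<\kappa$. Its splitting nodes are those of its nodes that extend $t$, split in $T$, and have even rank in $S$. The union of a strictly increasing sequence of such nodes, of limit length $<\kappa$, splits in $T$ and has limit rank. So it splits in $T'$.

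Let $u\in T'$ extend $t$, and let $v$ be the least splitting node of $T$ extending $u$. Then $v\in T'$. If $v$ has even rank, it splits in $T'$. If it has rank $2\cdot j+1$, then the least splitting node of $T$ extending $v^\frown z(j)$ lies in $T'$ and has rank $2\cdot j+2$. Hence $T'$ is perfect.

Each $x\in[T']$ passes through splitting nodes of $S$ of every rank below $\kappa$, and it follows $z$ at those of odd rank. So $\operatorname{read}(S,x)=z$. ∎

## 4. The forcing

**Definition.** A condition in $\mathbb P$ is a triple $p=(T,\delta,\langle g_\xi:\xi<\delta\rangle)$, where $T$ is a perfect tree, $\delta<\lambda$, and $g_\xi\colon[T]\to\mu$, such that:

- **(P1)** The functions $g_\xi$ for $\xi<\delta$, and $x\mapsto S_\xi(x)$ for $\xi\le\delta$, are locally constant on $[T]$.
- **(P2)** For all $x\in[T]$, we have $S_\delta(x)=_xT$, and $S_\eta(x)\subseteq_xS_\xi(x)$ whenever $\xi\le\eta\le\delta$.
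- **(P3)** For all $x\in[T]$ and $\xi<\delta$,
$$\star\in M_\xi(x)\iff g_{\xi^0}(x)<g_{\xi^1}(x).$$

We write $T^p,\delta^p,g^p_\xi$ for the components of $p$ and call $\delta^p$ its *height*. Put $q\le p$ if $T^q\subseteq T^p$, $\delta^q\ge\delta^p$, and $g^q_\xi=g^p_\xi\restriction[T^q]$ for all $\xi<\delta^p$.

The largest condition is $({}^{<\kappa}2,0,\emptyset)$. If $t\in T^p$, restricting everything to $T^p|t$ gives a condition $p|t\le p$ of the same height. A locally constant function $[T]\to\mu$ is determined by $T$ and a partial function from nodes to $\mu$. Hence $|\mathbb P|\le\mu^\kappa=\mu$.

By (P2),
$$T^p\subseteq_xS_\xi(x)\quad\text{for all }x\in[T^p]\text{ and }\xi\le\delta^p.\tag{2}$$

For $B\subseteq\lambda$ and $m\subseteq{}^{<\kappa}2$, write $q\le_{B,m}p$ if $q\le p$ and
$$M_\gamma(x)\setminus\{\star\}=m\quad\text{for all }x\in[T^q]\text{ and all }\gamma\in B\cap[\delta^p,\delta^q).$$
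This relation is reflexive and transitive.

**Lemma 2** (closure). *A descending sequence $\langle p_i:i<\nu\rangle$ of limit length $\nu<\kappa$ has a greatest lower bound $q$, with $T^q=\bigcap_iT^{p_i}$ and $\delta^q=\sup_i\delta^{p_i}$. If the sequence is $\le_{B,m}$-descending, then $q\le_{B,m}p_i$ for all $i$.*

*Proof.* Let $T=\bigcap_iT^{p_i}$, which is perfect by (T1), and let $\delta=\sup_i\delta^{p_i}$. For $\xi<\delta$, let $g_\xi=g^{p_i}_\xi\restriction[T]$ for any $i$ with $\xi<\delta^{p_i}$. It suffices to show that this triple is a condition, since the other assertions are then immediate. All requirements not involving $S_\delta$ are inherited from the $p_i$. Fix $x\in[T]$.

Suppose $\delta^{p_i}=\delta$ for all large $i$. Then only $S_\delta(x)=_xT$ needs checking. It follows from (1), because $S_\delta(x)=_xT^{p_i}$ for all large $i$.

Otherwise $\delta$ is a limit of cofinality $<\kappa$, and $S_\delta=\bigcap_{\gamma\in C_\delta}S_\gamma$ pointwise. This is locally constant on $[T]$, because $|C_\delta|<\kappa$. By (2), $T\subseteq_xS_\xi(x)$ for all $\xi<\delta$. So $T\subseteq_xS_\delta(x)$ by (1).

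For the reverse inclusion, fix $i$ and choose $\gamma\in C_\delta$ with $\gamma\ge\delta^{p_i}$. Applying (P2) to $p_i$, and to a member of the sequence of height at least $\gamma$, gives
$$S_\delta(x)\subseteq S_\gamma(x)\subseteq_xS_{\delta^{p_i}}(x)=_xT^{p_i}.$$
By (1), $S_\delta(x)\subseteq_xT$. Thus $S_\delta(x)=_xT\subseteq_xS_\xi(x)$ for all $\xi<\delta$, which gives (P2). ∎

**Lemma 3** (one step). *Let $p\in\mathbb P$ have height $\delta$, let $m\subseteq{}^{<\kappa}2$, and let $\alpha<\mu$. There is $q\le_{\{\delta\},m}p$ of height $\delta+1$ such that $g^q_\delta$ is constant with value $\alpha$.*

*Proof.* Write $g_\xi=g^p_\xi$ for $\xi<\delta$, and let $g_\delta$ be constantly $\alpha$. Fix $y\in[T^p]$ and put $S=S_\delta(y)$. By (P1) and (P2), there is $t\subset y$ such that:

- $S_\delta$, $g_{\delta^0}$ and $g_{\delta^1}$ are constant on $[T^p|t]$;
- $S$ and $T^p$ contain the same nodes extending $t$.

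Let $M=m\cup\{\star\}$ if $g_{\delta^0}(y)<g_{\delta^1}(y)$, and let $M=m$ otherwise. Take $z$ and $T'$ from Lemma 1. For all $x\in[T']$,
$$M_\delta(x)=M,\qquad S_{\delta+1}(x)=S*z\subseteq S_\delta(x),\qquad S*z=_xT'.$$
So $q=(T',\delta+1,\langle g_\xi\restriction[T']:\xi\le\delta\rangle)$ is as required. ∎

We now come to fusions that describe their own trees.

**Definition.** Let $\delta<\lambda$ have cofinality $\kappa$, and let $\langle\gamma_j:j<\kappa\rangle$ enumerate $C_\delta$ increasingly. Let $\langle p_s:s\in{}^{<\kappa}2\rangle$ be conditions of height $<\delta$. Write $u_s$ for the stem of $T^{p_s}$, and put
$$m_j=\{t\in E_j : t\subseteq u_s\text{ for some }s\in{}^j2\}.$$
The family is a *$\delta$-system* if:

- **(F1)** for $s\in{}^j2$ and $i<2$, the condition $p_{s^\frown i}$ has height at least $\gamma_j$, and
$$p_{s^\frown i}\le_{C_\delta,m_j}p_s|(u_s{}^\frown i);$$
- **(F2)** for $s$ of limit length, $p_s$ is the greatest lower bound of $\langle p_{s\restriction j}:j<|s|\rangle$.

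The set $m_j$ has size $<\kappa$ and depends only on level $j$ of the family. So systems can be built level by level. At limit levels the heights stay below $\delta$, because $\operatorname{cf}\delta=\kappa$.

**Lemma 4** (fusion). *For every $\delta$-system there is a condition $q\le p_\emptyset$ of height $\delta$ such that $T^q=\{t:\exists s\ t\subseteq u_s\}$ and $q|u_s\le p_s$ for all $s$. Moreover, the $u_s$ satisfy the hypotheses of (T2).*

We call $q$ the *fusion* of the system.

*Proof.* By (F1), $u_s{}^\frown i\subseteq u_{s^\frown i}$. Let $s$ have limit length, and put $u=\bigcup_{j<|s|}u_{s\restriction j}$. For $j\le k<|s|$, the node $u_{s\restriction k}$ splits in $T^{p_{s\restriction j}}$. So $u$ splits in every $T^{p_{s\restriction j}}$, and hence in their intersection $T^{p_s}$. Every splitting node of $T^{p_s}$ extends each $u_{s\restriction j}$, so $u=u_s$.

By (T2), $T=\{t:\exists s\ t\subseteq u_s\}$ is perfect. Also $T|u_s\subseteq T^{p_s}$, since each node of $T|u_s$ lies below some $u_{s'}$ with $s'\supseteq s$.

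Let $x=\bigcup_ju_{b\restriction j}\in[T]$, and let $\delta_j$ be the height of $p_{b\restriction j}$. Then $x$ is a branch of every $T^{p_{b\restriction j}}$. The sequence $\langle\delta_j:j<\kappa\rangle$ is nondecreasing, continuous and cofinal in $\delta$. For $\xi<\delta$, put
$$g_\xi(x)=g_\xi^{p_{b\restriction j}}(x)\quad\text{for any }j\text{ with }\xi<\delta_j.$$
For such $j$, the function $g_\xi$ agrees with $g_\xi^{p_{b\restriction j}}$ on all of $[T|u_{b\restriction j}]$. So all requirements in (P1)–(P3) that do not involve $S_\delta$ are inherited from the $p_s$. By (2), $T\subseteq_xS_\xi(x)$ for all $\xi<\delta$. The remaining requirements will therefore follow once we show that
$$S_\delta(x)=T\quad\text{for all }x\in[T].$$

The sets $m_j$ increase with $j$, and their union is $T$. The intervals $[\delta_j,\delta_{j+1})$ cover $[\delta_0,\delta)$. By (F1),
$$M_\gamma(x)\setminus\{\star\}=m_j\quad\text{for }\gamma\in C_\delta\cap[\delta_j,\delta_{j+1}).$$
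So a node outside $T$ belongs to no $M_\gamma(x)$ with $\gamma\in C_\delta\setminus\delta_0$. A node in $m_j$ belongs to every $M_\gamma(x)$ with $\gamma\in C_\delta\setminus\delta_j$. By the definition of the decoder, $S_\delta(x)=T$.

Hence $q=(T,\delta,\langle g_\xi:\xi<\delta\rangle)$ is a condition, and $q|u_s\le p_s$ by construction. In particular, $q=q|u_\emptyset\le p_\emptyset$. ∎

**Lemma 5** (extension). *Let $p\in\mathbb P$, $\delta^p\le\eta<\lambda$ and $m\subseteq{}^{<\kappa}2$. Let $B\subseteq\lambda$ satisfy $|B\cap\eta|<\kappa$. Then there is $q\le_{B,m}p$ of height $\eta$.*

*Proof.* We use induction on $\eta$, for all $p,B,m$ simultaneously. We may assume $\eta>\delta^p$.

If $\eta$ is a successor, use the induction hypothesis and Lemma 3.

Suppose $\eta$ is a limit of cofinality $<\kappa$. Fix an increasing continuous cofinal sequence in $\eta$ of length $\operatorname{cf}\eta$, starting at $\delta^p$. Build a $\le_{B,m}$-descending sequence of conditions with these heights, starting at $p$. Use the induction hypothesis at successor steps, and Lemma 2 at limit steps and at the end.

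Suppose $\operatorname{cf}\eta=\kappa$. Then $B\cap\eta$ is bounded in $\eta$. By the induction hypothesis, there is $p_\emptyset\le_{B,m}p$ with $B\cap\eta\subseteq\delta^{p_\emptyset}<\eta$. Build an $\eta$-system starting from $p_\emptyset$. The induction hypothesis supplies the conditions required by (F1), since $|C_\eta\cap\eta'|<\kappa$ for all $\eta'<\eta$. The fusion $q$ has height $\eta$. Since $B\cap[\delta^{p_\emptyset},\eta)$ is empty, $q\le_{B,m}p_\emptyset\le_{B,m}p$. ∎

## 5. Meeting dense sets

Fix a sufficiently large regular $\chi$. Call $N\prec H(\chi)$ *suitable* if:

- $|N|=\kappa$, $\kappa\subseteq N$ and ${}^{<\kappa}N\subseteq N$;
- $N$ contains $\kappa$, $\mu$, $\mathbb P$ and the objects fixed in Section 3.

Since $\kappa^{<\kappa}=\kappa$, every element of $H(\chi)$ belongs to a suitable model. If $N$ is suitable, then $N\cap\lambda$ is an ordinal of cofinality $\kappa$, and every set of fewer than $\kappa$ nodes belongs to $N$.

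Passing into a dense set may write messages that we do not control. The next lemma keeps those messages off the ladder.

**Lemma 6.** *Let $N$ be suitable, let $\delta=N\cap\lambda$, and let $\gamma<\delta$. Suppose $N$ contains the conditions $p_0,p_1$, the set of nodes $m$, and the dense set $D\subseteq\mathbb P\times\mathbb P$. Then there is $(q_0,q_1)\in D\cap N$ such that $q_i\le_{C_\delta,m}p_i$ and $\delta^{q_i}\ge\gamma$ for $i<2$.*

*Proof.* Let $B\in[\lambda]^{<\kappa}$. By Lemma 5, there are $p_i'\le_{B,m}p_i$ whose heights exceed $\gamma$ and all members of $B$. Extend $(p_0',p_1')$ to a pair $(q_0^B,q_1^B)\in D$. Then $q_i^B\le_{B,m}p_i$, and $q_i^B$ has height at least $\gamma$. By elementarity, some function $B\mapsto(q_0^B,q_1^B)$ with these properties lies in $N$.

For each $\zeta<\lambda$ we have $|[\zeta]^{<\kappa}|\le\kappa$. Closing off in $\kappa$ steps therefore gives $\eta<\lambda$ such that $q_0^B$ and $q_1^B$ have height $<\eta$ for all $B\in[\eta]^{<\kappa}$. By elementarity, we may take $\eta\in N$, so that $\eta<\delta$.

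Now let $B=C_\delta\cap\eta$. This is a subset of $N$ of size $<\kappa$, so $B\in N$. Hence $q_i=q_i^B$ belongs to $N$. Since $q_i$ has height $<\eta$, the relation $q_i\le_{B,m}p_i$ is equivalent to $q_i\le_{C_\delta,m}p_i$. ∎

**Lemma 7.** *Let $N$ be suitable, let $\delta=N\cap\lambda$, and let $p\in\mathbb P\cap N$. For $j<\kappa$, let $D_j\in N$ be dense in $\mathbb P\times\mathbb P$. Then there is a $\delta$-system of conditions $p_s\in N$ such that $p_\emptyset=p$ and $(p_{s^\frown0},p_{s^\frown1})\in D_{|s|}$ for all $s$.*

*Proof.* We construct the system level by level. Suppose level $j$ is given. Then $m_j\in N$, because $|m_j|<\kappa$. For each $s\in{}^j2$, apply Lemma 6 to the conditions $p_s|(u_s{}^\frown0)$ and $p_s|(u_s{}^\frown1)$, with $m_j$, $D_j$ and $\gamma_j$.

If $s$ has limit length, then $\langle p_{s\restriction j}:j<|s|\rangle\in N$, so its greatest lower bound is in $N$. Finally, all conditions in $N$ have height $<\delta$. ∎

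## 6. Proof of Theorem A

By Lemma 2, $\mathbb P$ is ${<}\kappa$-closed. So it adds no nodes and preserves all cardinals $\le\kappa$. Since $|\mathbb P|\le\mu$, it preserves all cardinals $>\mu$.

Let $G$ be generic. Let $x_G$ be the union of the stems of the trees $T^p$ for $p\in G$, and let $\dot x$ be its canonical name. Density arguments using the conditions $p|t$ show that $x_G\in{}^\kappa2\setminus V$, and that $x_G$ is a branch of $T^p$ for every $p\in G$.

If $p\in G$ and $t$ is a proper initial segment of $x_G$, then $p|t\in G$. Indeed, some $r\le p$ in $G$ has a stem extending $t$, and then $r\le p|t$. Combining this with Lemma 4, and with (T2) applied in $V[G]$, we obtain:

**(∗)** *If the fusion of a system $\langle p_s\rangle$ lies in $G$, then there is $b\colon\kappa\to2$ in $V[G]$ such that $x_G=\bigcup_ju_{b\restriction j}$ and $p_{b\restriction j}\in G$ for all $j<\kappa$.*

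**Lemma 8.** *If $N$ is suitable and $p\in\mathbb P\cap N$, then $p$ has an $(N,\mathbb P)$-generic extension. In particular, $\mathbb P$ is proper if $\kappa=\omega$. Moreover, Theorem A(4) holds and $\lambda$ is preserved.*

*Proof.* Enumerate the dense subsets of $\mathbb P$ that lie in $N$ as $\langle D_j':j<\kappa\rangle$. Apply Lemma 7 with $D_j=D_j'\times D_j'$. By (∗), the fusion forces that $G$ meets each $D_j'\cap N$.

Now suppose $p\Vdash\dot f\colon\kappa\to\mathrm{Ord}$. Let $D_j'$ be the set of conditions that decide $\dot f(j)$ or are incompatible with $p$. Choose a suitable $N$ containing $p$ and $\langle D_j':j<\kappa\rangle$, and apply Lemma 7 in the same way. Let $F_j$ be the set of values given to $\dot f(j)$ by the conditions $p_s$ with $s\in{}^{j+1}2$. By (∗), the fusion forces $\dot f(j)\in F_j$ for all $j$. By density, Theorem A(4) follows.

Since $|\bigcup_jF_j|\le\kappa$ in $V$, no function in $V[G]$ maps $\kappa$ onto $\lambda$. ∎

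For $\xi<\lambda$, the conditions $p$ such that $\xi<\delta^p$ and $g^p_\xi$ is constant are dense, by Lemma 5 and (P1). Compatible conditions of this kind give the same constant. Let $g(\xi)$ be the constant given by such conditions in $G$.

By Lemma 3 and density, $g\colon\lambda\to\mu$ is onto. This completes the proof of Theorem A(2).

**Lemma 9.** *In $V[G]$, for every $\xi<\lambda$,*
$$\star\in M_\xi(x_G)\iff g(\xi^0)<g(\xi^1).$$

*Proof.* Suppose $p$ forces that this fails at $\xi$. We may assume that $\xi<\delta^p$, and that $g^p_{\xi^0}$ and $g^p_{\xi^1}$ are constant. By (P3), the statement "$\star\in M_\xi(y)$" has the same truth value $\epsilon$ for all $y\in[T^p]$. On the other hand, $p$ forces that $\dot x$ is a branch of $T^p$ for which the truth value is not $\epsilon$.

Let $N$ be a suitable model containing $p$, $\xi$ and $\dot x$, and let $\pi\colon N\to\bar N$ be its transitive collapse. Since $\kappa\subseteq N$, the map $\pi$ fixes every element of $N\cap H(\lambda)$. In particular, it fixes $T^p$, $\xi$, and all parameters of the decoder up to stage $\xi$.

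Since $\mathbb P$ is ${<}\kappa$-closed, ${}^{<\kappa}N\subseteq N$ and $|N|=\kappa$, we can build in $V$ a descending $\kappa$-sequence in $\mathbb P\cap N$ that starts at $p$ and meets every dense set in $N$. Its image under $\pi$ generates a filter $H\subseteq\pi(\mathbb P)$ that is generic over $\bar N$.

Put $y=\pi(\dot x)^H$, so $y\in V$. By elementarity and the forcing theorem, $\bar N[H]$ satisfies that $y$ is a branch of $T^p$ for which the truth value is not $\epsilon$. The decoder is absolute, so the same holds in $V$. This is a contradiction. ∎

**Lemma 10.** $g\in V[x_G]$.

*Proof.* By Lemma 9, the relation
$$R=\{(\eta,\zeta):g(\eta)<g(\zeta)\}=\{(\xi^0,\xi^1):\star\in M_\xi(x_G)\}$$
belongs to $V[x_G]$. Since $g$ is onto the ordinal $\mu$, we have $g(\zeta)=\{g(\eta):\eta\mathrel R\zeta\}$. So $g$ is the rank function of the well-founded relation $R$, and rank functions are absolute. ∎

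**Lemma 11.** $V[G]=V[x_G]$.

*Proof.* Call $p\in\mathbb P$ *correct* if:

- $x_G$ is a branch of $T^p$; and
- whenever $\xi<\delta^p$, $t$ is a proper initial segment of $x_G$, and $g^p_\xi$ is constant on $[T^p|t]$, that constant is $g(\xi)$.

By Lemma 10, the set of correct conditions belongs to $V[x_G]$. We show that it equals $G$. Every $p\in G$ is correct, because $p|t\in G$ for all proper initial segments $t$ of $x_G$.

For the converse, fix $p$. It suffices to show that densely many conditions either extend $p$ or force that $p$ is not correct. Let $r$ be any condition. By Lemma 5, we may assume $\delta^r\ge\delta^p$. If $r\not\le p$, there are two cases.

*Case 1: there is $t\in T^r\setminus T^p$.* Then $r|t$ forces that $\dot x$ is not a branch of $T^p$.

*Case 2: $T^r\subseteq T^p$, and $g^r_\xi(y)\ne g^p_\xi(y)$ for some $y\in[T^r]$ and $\xi<\delta^p$.* Choose $t\subset y$ such that $g^r_\xi$ is constant on $[T^r|t]$ and $g^p_\xi$ is constant on $[T^p|t]$. Then $r|t$ forces that $t\subset\dot x$ and that $g(\xi)=g^r_\xi(y)$. So it forces that $p$ is not correct. ∎

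This proves Theorem A(1). The next lemma proves Theorem A(3).

**Lemma 12.** *If $A\in V[G]\setminus V$ is a set of ordinals, then $V[A]=V[G]$.*

*Proof.* Suppose $p$ forces that $\dot A$ is a set of ordinals not in $V$. By Lemma 11 and density, it suffices to find $q\le p$ forcing $\dot x\in V[\dot A]$.

Let $D$ be the set of pairs $(r_0,r_1)$ such that either some $r_i$ is incompatible with $p$, or $r_0$ and $r_1$ decide some statement "$\alpha\in\dot A$" in opposite ways.

The set $D$ is dense. To see this, it suffices to consider $r_0,r_1\le p$. Since $r_0\Vdash\dot A\notin V$, there is $\alpha$ such that $r_0$ does not decide "$\alpha\in\dot A$". Extend $r_1$ to decide this statement, and then extend $r_0$ to decide it the other way.

Choose a suitable $N$ containing $p$ and $D$. Apply Lemma 7 with $D_j=D$ for all $j$, and let $q$ be the fusion. All the $p_s$ extend $p$. So we can choose in $V$, for each $s$, an ordinal $\alpha_s$ such that $p_{s^\frown0}$ and $p_{s^\frown1}$ decide "$\alpha_s\in\dot A$" in opposite ways.

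Suppose $q\in G$. Let $A=\dot A^G$, and let $b$ be as in (∗). For each $j$, the value $b(j)$ is the unique $i<2$ such that the decision of $p_{(b\restriction j)^\frown i}$ about "$\alpha_{b\restriction j}\in\dot A$" agrees with $A$. This defines $b$ by recursion in $V[A]$. Hence $x_G=\bigcup_ju_{b\restriction j}\in V[A]$. ∎

The proof of Theorem A is complete.

## 7. Sharpness

We use the following theorem of Shioya [11]: *if $\nu$ is regular and uncountable and $\mu>\nu$ is a cardinal, then $\mathcal P_\nu\mu$ splits into $\mu^{\aleph_0}$ pairwise disjoint stationary sets.*

*Proof of Theorem C.* Theorem A with $\kappa=\omega$ gives (a)⇒(c), and (c)⇒(b) is trivial.

Assume (b), and let $W$ be the corresponding extension. Put $\theta=(\mu^{\aleph_0})^V$. By Shioya's theorem, $V$ contains $\theta$ pairwise disjoint stationary subsets of $\mathcal P_{\omega_1}\mu$. By properness, they remain stationary in $W$.

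In $W$, fix a bijection $e\colon\omega_1\to\mu$. Then $\{e[\alpha]:\alpha<\omega_1\}$ is a club in $\mathcal P_{\omega_1}\mu$ of size $\aleph_1$, and it meets each of the $\theta$ disjoint sets. So $|\theta|^W=\aleph_1$. Since $(\mu^+)^V$ is preserved, $\theta<(\mu^+)^V$. That is, $\mu^{\aleph_0}=\mu$ in $V$. ∎

In particular, the hypothesis $2^{\aleph_0}\le\aleph_2$ of Corollary B(1) is equivalent to its conclusion.

**Proposition 13.** *Suppose $V$ satisfies $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. If $W\supseteq V$ has the same reals as $V$ and collapses $\aleph_2^V$, then $W$ is not a minimal extension.*

*Proof.* The forcing ${}^{<\omega_1}2$ is the same in $V$ and $W$, and it is countably closed in $W$. It has at most $\aleph_2^V$ dense subsets in $V$, and $W$ can enumerate these in order type $\omega_1$. So $W$ contains a $V$-generic function $h\colon\omega_1\to2$. The restriction $h_0$ of $h$ to the even ordinals satisfies $V\subsetneq V[h_0]\subsetneq V[h]\subseteq W$. ∎

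Levine's ground model is the Lévy collapse of a measurable cardinal to $\omega_2$, so it satisfies this cardinal arithmetic. His extension adds no reals, and therefore has intermediate models. Corollary B(1) gives an extension of the same ground model with none.

Two questions are not settled here.

1. If $2^{\aleph_0}>\aleph_2$, must there be a $|\aleph_2^V|=\aleph_1$-minimal extension preserving $\aleph_1$ and $\aleph_3$? By Theorem C, no proper forcing can produce one.
2. Does a $|\aleph_2^V|=\aleph_1$-minimal extension that preserves $\aleph_3$ and also adds no reals require large cardinals?
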